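\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\ee}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}

\begin{document}
\title{Mass quantization for Neri's mean field equation from a single integral identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the mass quantization theorem of Ricciardi and Zecca for Neri's mean field equation. It rests on one identity for the mass contained in a disc. Discarding a nonnegative term in the identity excludes blow-up at points of mass less than $8\pi$. Passing to the limit in the same identity gives the exact value $8\pi$. Neither the Brezis--Merle inequality nor complex analysis is used. The minimal mass improves from $4\pi$ to $8\pi$, and the distribution of the circulations need not have an atom at $1$.
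\end{abstract}

\section{Introduction and statement of the main result}
\label{sec:intro}

This note concerns the blow-up of solutions to Neri's mean field equation. In Onsager's theory of two-dimensional turbulence \cite{On}, large coherent vortices arise as statistical equilibria of point vortices. Neri \cite{Ne} took the circulations to be independent random variables with a common law $\calP$, and obtained a nonlocal elliptic equation for the stream function. We consider vortices of one orientation, normalized so that
\begin{equation}\label{eq:P}
1\in\operatorname{supp}\calP\subset[0,1].
\end{equation}
Let $\Om\subset\R^2$ be a bounded domain with a smooth metric $g$, and set
\[
F(t)=\int_{[0,1]}e^{\alpha t}\,\calP(d\alpha),\qquad
f(t)=F'(t)=\int_{[0,1]}\alpha e^{\alpha t}\,\calP(d\alpha).
\]
The local form of Neri's equation, with no boundary condition, is
\begin{equation}\label{eq:Neri}
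-\Delta_g u_n=\kappa_nf(u_n)+c_n\quad\text{in }\Om,\qquad
\kappa_n=\frac{\lambda_n}{\int_\Om F(u_n)\,dv_g},
\end{equation}
where $\lambda_n>0$ and $c_n\in\R$. Solutions are classical, with $\int_\Om F(u_n)\,dv_g<\infty$. The choice $\calP=\delta_1$ gives the standard mean field equation, for which we refer to \cite{BM,LS}.

Ricciardi and Zecca \cite[Theorem~1.1]{RZ} proved mass quantization for \eqref{eq:Neri} when $\calP(\{1\})>0$, adapting a complex analysis argument of Ye \cite{Ye}; see also \cite{NS}. They gave a second complex analytic proof in \cite{RZ2}. For the Dirichlet problem, De~Marchis and Ricciardi \cite{DR} removed the assumption $\calP(\{1\})>0$. They used limit measures on $[0,1]\times\Om$ and a quadratic identity from \cite{RZ1}. The proofs in \cite{RZ,DR} have two independent parts. The exponential integrability estimate of Brezis and Merle \cite{BM}, followed by $L^p$ estimates, shows that blow-up requires mass at least $4\pi$. A separate identity then determines the mass.

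Here we show that the first part is unnecessary. The identity which determines the mass can be written on an arbitrary disc so that the interaction with the exterior of the disc has a sign (Lemma~\ref{lem:identity}). It then also yields the a priori bound, for every mass below $8\pi$. Apart from this identity, we use only isothermal coordinates and textbook facts on the Laplacian and on measures.

The identity is of Pohozaev, or virial, type. The symmetrization in its proof goes back to Senba and Suzuki \cite{SS}, and was applied to Neri's equation in \cite{RZ1}. Sign properties of the symmetrized Newtonian kernel have been used to reach the threshold $8\pi$ for the parabolic Keller--Segel system, by Wei \cite{We} and by Fournier and Tardy \cite{FT}. Our contribution is a local, stationary version of this idea, combined with Harnack's inequality, which proves the whole theorem.

To state the result, let
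\[
\mu_n=\kappa_nf(u_n)\,dv_g,\qquad
\calS=\{x\in\Om:\ u_n(x_n)\to+\infty\text{ for some }x_n\to x\}.
\]

\begin{theorem}[Mass quantization]\label{thm:main}
Assume \eqref{eq:P}, and let $u_n$ solve \eqref{eq:Neri} with $\lambda_n\to\lambda_0$ and $c_n\to c_0$.

\smallskip\noindent
{\rm(a)} Suppose that
\begin{equation}\label{eq:L1}
u_n^+\text{ is bounded in }L^1_\loc(\Om).
\end{equation}
Then there is a subsequence along which $\kappa_n\to\kappa_0\in[0,+\infty]$ and the following is true. If $\kappa_0=+\infty$, then $u_n\to-\infty$ locally uniformly outside a finite set. If $\kappa_0<+\infty$, then exactly one of three cases occurs:
\begin{enumerate}
\item[(i)] $u_n$ converges locally uniformly to a smooth solution $u_0$ of the limit equation $-\Delta_gu_0=\kappa_0f(u_0)+c_0$;
\item[(ii)] $u_n\to-\infty$ locally uniformly in $\Om$;
\item[(iii)] $\calS=\{p_1,\dots,p_m\}$ is finite and non-empty, and
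\[
\mu_n\wto\sum_{i=1}^mn_i\delta_{p_i}+r\,dv_g,\qquad n_i\geqslant8\pi,\quad r\in L^1(\Om).
\]
On $\Om\setminus\calS$, the sequence $u_n$ is locally bounded or tends to $-\infty$ locally uniformly.
\end{enumerate}

\noindent
{\rm(b)} Suppose that $\calS=\{p_1,\dots,p_m\}$ is non-empty and that $u_n$ is locally bounded in $\Om\setminus\calS$. Then \eqref{eq:L1} holds automatically. Along a subsequence,
\begin{equation}\label{eq:quant}
\int_\Om F(u_n)\,dv_g\to+\infty,\qquad
\int_\Om e^{u_n}\,dv_g\to+\infty,\qquad
\mu_n\wto8\pi\sum_{i=1}^m\delta_{p_i},
\end{equation}
and $u_n\to u_0$ in $W^{1,q}_\loc(\Om)$ for all $q\in[1,2)$ and locally uniformly in $\Om\setminus\calS$, where
\begin{equation}\label{eq:u0}
u_0(x)=\sum_{i=1}^m4\log\frac1{d_g(x,p_i)}+b(x),\qquad b\in L^\infty_\loc(\Om).
\end{equation}
\end{theorem}

This is Theorem~1.1 of \cite{RZ}, with \eqref{eq:P} in place of $\calP(\{1\})>0$ and with $8\pi$ in place of $4\pi$ in (iii). Read literally, the statement printed there is false, and we have corrected it in three places.
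\begin{itemize}
\item The alternative (i)--(iii) requires \eqref{eq:L1} and a bound on $\kappa_n$. These are contained in hypotheses (3) and (1) of \cite[Proposition~2.1]{RZ}, on which the proof there rests, but they are missing from the theorem. Neither can be dropped. Part (b) assumes neither.
\item The coefficient in \eqref{eq:u0} is $4$, not $1/4$.
\item In (i), the limit solves Neri's equation with the parameter $\lambda=\kappa_0\int_\Om F(u_0)\,dv_g$, read as $0$ if $\kappa_0=0$. Fatou's lemma gives $\lambda\leqslant\lambda_0$, but mass may be lost at $\partial\Om$.
\end{itemize}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:examples} justifies the corrections by explicit solutions. We do not revisit the minimax applications given in \cite{RZ}.

\paragraph*{Notation}
The letter $C$ stands for positive constants independent of $n$. Weak convergence of measures is tested on $C_c(\Om)$. A \emph{coordinate disc} at $p\in\Om$ is a disc $B=B_{4R}$, with $R<1/8$, whose closure lies in an isothermal chart in which $p=0$ and $g=e^\xi(dx_1^2+dx_2^2)$. In such a chart $\nabla$, $\Delta$ and the discs $B_t(z)$ and $B_t=B_t(0)$ are Euclidean. We write $N(x)=\frac1{2\pi}\log\frac1{|x|}$.

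\section{Mass quantization and proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Together with $\mu_n$ we consider $\nu_n=\kappa_nF(u_n)\,dv_g$. The functions $f$ and $F$ are increasing and $0<f\leqslant F$. Hence
\begin{equation}\label{eq:munu}
0\leqslant\mu_n\leqslant\nu_n,\qquad\nu_n(\Om)=\lambda_n\leqslant C.
\end{equation}
Passing to a subsequence, we have $\mu_n\wto\mu$ for a finite measure $\mu$. Therefore the set
\[
\Sigma=\{p\in\Om:\ \mu(\{p\})\geqslant8\pi\}
\]
is finite. The theorem will be deduced from two propositions.

\begin{proposition}[No blow-up below $8\pi$]\label{prop:alt}
Assume \eqref{eq:L1}. Along a subsequence, either $u_n$ is locally bounded in $\Om\setminus\Sigma$, or $u_n\to-\infty$ locally uniformly in $\Om\setminus\Sigma$.
\end{proposition}

\begin{proposition}[Exact mass]\label{prop:quant}
Assume \eqref{eq:L1}. Let $\Sigma=\{p_1,\dots,p_m\}$ be non-empty, and let $u_n$ be locally bounded in $\Om\setminus\Sigma$. Then \eqref{eq:quant} holds. Moreover, a subsequence of $u_n$ converges to a function of the form \eqref{eq:u0}, in $W^{1,q}_\loc(\Om)$ for all $q\in[1,2)$ and locally uniformly in $\Om\setminus\Sigma$.
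\end{proposition}

We shall use the following standard consequence of interior gradient estimates \cite[Theorem~3.9]{GT}: if $w_n\in C^2$ and both $w_n$ and $\Delta w_n$ are locally bounded, then a subsequence of $w_n$ converges in $C^1_\loc$.

In a coordinate disc $B$ we split
\[
u_n=v_n+h_n,\qquad v_n(x)=\int_BN(x-y)\,d\mu_n(y).
\]
Since $\operatorname{diam}B<1$, we have $v_n\geqslant0$ on $\overline B$. Fix $\psi\in C^\infty(\overline B)$ with $-\Delta\psi=e^\xi$. Then $h_n-c_n\psi$ is harmonic in $B$.

\begin{lemma}[The regular part]\label{lem:h}
Assume \eqref{eq:L1}. There are numbers $L_n\geqslant1$ such that
\begin{equation}\label{eq:h}
-CL_n\leqslant h_n\leqslant C-L_n,\qquad|\nabla h_n|\leqslant CL_n\qquad\text{in }B_{2R}.
\end{equation}
\end{lemma}

\begin{proof}
We have $h_n-c_n\psi\leqslant u_n^++C$. By the mean value property there is a constant $C_0$ such that the harmonic functions $H_n=C_0-h_n+c_n\psi$ satisfy $H_n\geqslant1$ in $B_{3R}$. Let $L_n=\inf_{B_{2R}}H_n$. Harnack's inequality and the gradient estimate for harmonic functions give $H_n+|\nabla H_n|\leqslant CL_n$ in $B_{2R}$. Since $c_n\psi$ is bounded in $C^1(\overline B)$, \eqref{eq:h} follows.
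\end{proof}

\begin{lemma}[The identity]\label{lem:identity}
Let $D=B_t(z)$ have closure in $B$, and let $M_n(t)=\nu_n(B_t(z))$. Then
\begin{equation}\label{eq:identity}
tM_n'(t)=2M_n(t)-\frac{\mu_n(B)\,\mu_n(D)}{4\pi}+Q_n+E_n,
\end{equation}
where
\begin{align*}
Q_n&=\frac1{4\pi}\int_D\int_{B\setminus D}\frac{|y-z|^2-|x-z|^2}{|x-y|^2}\,d\mu_n(y)\,d\mu_n(x)\ \geqslant\ 0,\\
E_n&=\int_D(x-z)\cdot\nabla h_n\,d\mu_n+\int_D(x-z)\cdot\nabla\xi\,d\nu_n.
\end{align*}
\end{lemma}

\begin{proof}
Translate the coordinates so that $z=0$. The divergence theorem for the field $\kappa_nF(u_n)e^\xi x$ on $D$ gives
\[
tM_n'(t)=2M_n(t)+\int_Dx\cdot\nabla v_n\,d\mu_n+E_n.
\]
Since $2x\cdot(x-y)=|x-y|^2+|x|^2-|y|^2$,
\[
x\cdot\nabla v_n(x)=-\frac1{2\pi}\int_B\frac{x\cdot(x-y)}{|x-y|^2}\,d\mu_n(y)
=-\frac{\mu_n(B)}{4\pi}+\frac1{4\pi}\int_B\frac{|y|^2-|x|^2}{|x-y|^2}\,d\mu_n(y).
\]
Integrate over $D$ with respect to $\mu_n$. The last kernel is at most $2/|x-y|$ in absolute value, so it is integrable. It is antisymmetric, so its integral over $D\times D$ vanishes. The remaining part is $Q_n$, which is nonnegative because $|x|<t\leqslant|y|$ there.
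\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alt}]
Let $p\in\Om\setminus\Sigma$, and choose a coordinate disc at $p$ with $\mu(\overline B)<8\pi$. There is $\gamma\in(0,2)$ such that $\mu_n(B)\leqslant4\pi(2-\gamma)$ for large $n$. Let $z\in B_R$ and $0<t<R$. By \eqref{eq:munu} and \eqref{eq:h}, we have $\mu_n(D)\leqslant M_n(t)$ and $|E_n|\leqslant C_1L_nt$, with $C_1$ independent of $n$, $z$ and $t$. Discarding $Q_n$ in \eqref{eq:identity}, we get
\[
\gamma\,\frac{M_n(t)}t\leqslant M_n'(t)+C_1L_n.
\]
The integral of the left side controls the logarithmic potential. Indeed, for $0<\tau<R$, Fubini's theorem gives
\begin{align*}
2\pi v_n(z)=\int_0^1\mu_n(B\cap B_t(z))\,\frac{dt}t
&\leqslant\int_0^\tau\frac{M_n(t)}t\,dt+\lambda_n\log\frac1\tau\\
&\leqslant\frac{\lambda_n+C_1L_n\tau}\gamma+\lambda_n\log\frac1\tau.
\end{align*}
Fix $\tau$ with $C_1\tau\leqslant\pi\gamma$. Then $0\leqslant v_n\leqslant C+L_n/2$ in $B_R$. Adding \eqref{eq:h}, we obtain
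\begin{equation}\label{eq:harnack}
-CL_n\leqslant u_n\leqslant C-\tfrac12L_n\qquad\text{in }B_R.
\end{equation}

In particular, $u_n$ is locally bounded above in $\Om\setminus\Sigma$. Fix $x_0\in\Om\setminus\Sigma$, and take a subsequence along which $u_n(x_0)$ is bounded or tends to $-\infty$. By \eqref{eq:harnack}, either behaviour at one point of a disc $B_R$ as above forces the same behaviour of $-L_n$, and hence of $u_n$ uniformly in $B_R$. Since $\Om\setminus\Sigma$ is connected, the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quant}]
Since $u_n$ is bounded on some disc, $\int_\Om F(u_n)\,dv_g\geqslant1/C$, and so $\kappa_n\leqslant C$. Thus the densities of $\mu_n$ are locally bounded in $\Om\setminus\Sigma$. Fix $p\in\Sigma$ and a coordinate disc at $p$ with $\overline B\cap\Sigma=\{p\}$. Let $a=\mu(\{p\})\geqslant8\pi$. At any fixed point of $B_{2R}\setminus\{0\}$, both $u_n$ and $v_n$ are bounded. By \eqref{eq:h}, $L_n$ is bounded, and therefore
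\begin{equation}\label{eq:hbdd}
|h_n|+|\nabla h_n|\leqslant C\qquad\text{in }B_{2R}.
\end{equation}
We also note that, by \eqref{eq:P}, for each $\beta\in(0,1)$,
\begin{equation}\label{eq:F}
F(t)\geqslant\calP([\beta,1])\,e^{\beta t}\quad\text{for }t\geqslant0,\qquad\calP([\beta,1])>0.
\end{equation}

\medskip\noindent
\textit{Claim A. The two integrals in \eqref{eq:quant} tend to $+\infty$.}

Since $N(x-y)\geqslant0$ for $x,y\in B$ and $\mu\geqslant8\pi\delta_0$, we have
\[
\liminf_{n\to\infty}v_n(x)\geqslant8\pi N(x)=4\log\frac1{|x|}\qquad\text{for }x\in B\setminus\{0\}.
\]
By \eqref{eq:hbdd} and \eqref{eq:F} with $\beta=1/2$, the lower limits of $F(u_n)$ and of $e^{u_n}$ are both at least $|x|^{-2}/C$ near $0$. Fatou's lemma proves the claim.

\medskip
Consequently $\kappa_n\to0$, and the densities of $\mu_n$ and $\nu_n$ tend to $0$ locally uniformly in $\Om\setminus\Sigma$. In particular $\mu$ is carried by $\Sigma$, and both $\mu_n(B)$ and $\mu_n(B_R)$ tend to $a$.

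\medskip\noindent
\textit{Claim B. We have $a=8\pi$.}

Let $\ee\in(0,1)$. Splitting the $\calP$-integral at $\alpha=1-\ee$ gives $F(t)-f(t)\leqslant\ee F(t)+e^{(1-\ee)t}$ for $t\geqslant0$. By \eqref{eq:F} with $\beta=1-\ee/2$, it follows that $F-f\leqslant2\ee F+C_\ee$ on $\R$. Hence
\[
0\leqslant\nu_n(B_R)-\mu_n(B_R)\leqslant2\ee\lambda_n+C_\ee\kappa_n\int_{B_R}dv_g.
\]
As $\ee$ is arbitrary, $\nu_n(B_R)\to a$.

Now take $z=0$ and $t=R$ in \eqref{eq:identity}. The densities tend to $0$ uniformly on $\overline B\setminus B_R$, and the kernel in $Q_n$ is at most $2/|x-y|$. Thus $M_n'(R)\to0$ and $Q_n\to0$. By \eqref{eq:hbdd}, $|E_n|\leqslant C\int_{B_R}|x|\,d\nu_n\to0$. The identity becomes
\[
0=2a-\frac{a^2}{4\pi}.
\]
This proves the claim, and with it \eqref{eq:quant}.

\medskip\noindent
\textit{Claim C. A subsequence of $u_n$ converges as stated.}

The functions $u_n$ and $\Delta_gu_n$ are locally bounded in $\Om\setminus\Sigma$, and $h_n$ and $\Delta h_n$ are bounded in $B_{2R}$. Passing to a subsequence, $u_n\to u_0$ in $C^1_\loc(\Om\setminus\Sigma)$, and $h_n\to h$ in $C^1_\loc(B_{2R})$ at each point of $\Sigma$. For $q\in[1,2)$, Minkowski's inequality gives
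\[
\|v_n-\mu_n(B)N\|_{W^{1,q}(B)}\leqslant\int_B\|N(\cdot-y)-N\|_{W^{1,q}(B)}\,d\mu_n(y)\to0,
\]
because the integrand is bounded and tends to $0$ as $y\to0$. Therefore
\[
u_n\to8\pi N+h=4\log\frac1{|x|}+h\qquad\text{in }W^{1,q}(B_R).
\]
Since $d_g(x,p)$ is comparable to $|x|$ near $p$, we obtain \eqref{eq:u0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take a subsequence along which $\mu_n\wto\mu$, $\kappa_n\to\kappa_0$, and the conclusion of Proposition~\ref{prop:alt} holds. Then $\calS\subset\Sigma$. If $u_n$ is locally bounded in $\Om\setminus\Sigma$, then $\kappa_n\leqslant C$, as noted above. This settles the case $\kappa_0=+\infty$.

Let $\kappa_0<+\infty$. Then the densities of $\mu_n$ are bounded wherever $u_n$ is bounded above. Hence the finite measure $\mu$ has a density $r\in L^1(\Om)$ outside $\Sigma$. For the same reason, if $B$ is a coordinate disc at $p\in\Sigma$ with $\overline B\cap\Sigma=\{p\}$, then $\max_{\overline B}u_n\to+\infty$, since $\mu$ has an atom at $p$. The maximum points must tend to $p$. Thus $\calS=\Sigma$.

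If $\Sigma\neq\emptyset$, we are in case (iii). If $\Sigma=\emptyset$, then either (ii) holds or $u_n$ is locally bounded in $\Om$. In the latter case a subsequence converges in $C^1_\loc(\Om)$ to a weak solution of the limit equation. This solution is smooth by elliptic regularity, so (i) holds. The three cases clearly exclude one another.

(b) Take a coordinate disc at $p\in\calS$ with $\overline B\cap\calS=\{p\}$. On $\partial B$ we have $h_n\leqslant u_n\leqslant C$. The maximum principle for $h_n-c_n\psi$ gives $h_n\leqslant C$ in $B$. Hence $u_n^+\leqslant v_n+C$ in $B$, while $\|v_n\|_{L^1(B)}\leqslant C\lambda_n$. This proves \eqref{eq:L1}. Again $\kappa_n\leqslant C$, and passing to a subsequence does not change $\calS$. So the proof of (a) gives a subsequence with $\Sigma=\calS$, and Proposition~\ref{prop:quant} applies.
\end{proof}

\section{Examples concerning the statement}
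\label{sec:examples}

Condition \eqref{eq:L1} is necessary for each of (i)--(iii). This is clear for (i) and (ii). For (iii) it follows from the proof of (b), where \eqref{eq:L1} was obtained from an upper bound outside $\calS$ alone.

Let $\Om$ be the Euclidean unit disc, $\calP=\delta_1$ and $c_n=0$. The function
\[
U_{\ee,z}(x)=-2\log(\ee^2+|x-z|^2)
\]
satisfies $-\Delta U_{\ee,z}=8\ee^2e^{U_{\ee,z}}$. So for every $s\in\R$, the function $U_{\ee,z}+s$ solves \eqref{eq:Neri} with $\kappa=8\ee^2e^{-s}$ and $\lambda=8\ee^2\int_\Om e^{U_{\ee,z}}\,dx<8\pi$.
\begin{enumerate}
\item For $u_n=U_{1,0}+n$, the $\kappa_n$ are bounded but $\calS=\Om$. Thus \eqref{eq:L1} cannot be dropped.
\item For $u_n=U_{1/n,0}-4\log n=-2\log(1+n^2|x|^2)$, condition \eqref{eq:L1} holds and $\kappa_n=8n^2$. Here $\calS=\emptyset$, $u_n(0)=0$, and $u_n\to-\infty$ away from $0$. No subsequence satisfies (i), (ii) or (iii), so the case $\kappa_0=+\infty$ must be set apart.
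\item For $u_n=U_{1/n,0}$, we are in the situation of (b), with $u_0=4\log(1/|x|)$.
\item For $u_n=U_{1/n,z}$ with $|z|=1$, we have $\lambda_n\to4\pi$. Case (i) holds with $\kappa_0=0$ and a harmonic limit.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BM}
H.~Brezis, F.~Merle,
Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions,
Comm.\ Partial Differential Equations 16 (1991), 1223--1253.
\bibitem{DR}
F.~De~Marchis, T.~Ricciardi,
Existence of stationary turbulent flows with variable positive vortex intensity,
arXiv:1607.07051.
\bibitem{FT}
N.~Fournier, Y.~Tardy,
A simple proof of non-explosion for measure solutions of the Keller--Segel equation,
arXiv:2202.03508.
\bibitem{GT}
D.~Gilbarg, N.S.~Trudinger,
\textit{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, Berlin, 1983.
\bibitem{LS}
Y.Y.~Li, I.~Shafrir,
Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two,
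Indiana Univ.\ Math.\ J.\ 43 (1994), 1255--1270.
\bibitem{NS}
K.~Nagasaki, T.~Suzuki,
Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities,
Asymptotic Analysis 3 (1990), 173--188.
\bibitem{Ne}
C.~Neri,
Statistical mechanics of the $N$-point vortex system with random intensities on a bounded domain,
Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire 21 (2004), 381--399.
\bibitem{On}
L.~Onsager,
Statistical hydrodynamics,
Nuovo Cimento Suppl.\ 6 (1949), 279--287.
\bibitem{RZ1}
T.~Ricciardi, G.~Zecca,
Blow-up analysis for some mean field equations involving probability measures from statistical hydrodynamics,
Differential Integral Equations 25 (2012), 201--222.
\bibitem{RZ}
T.~Ricciardi, G.~Zecca,
Mass quantization and minimax solutions for Neri's mean field equation in 2D-turbulence,
J.\ Differential Equations 260 (2016), 339--369.
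Statements and numbering are quoted from the June 2014 version, arXiv:1406.2925.
\bibitem{RZ2}
T.~Ricciardi, G.~Zecca,
On the blow-up of solutions to Liouville-type equations,
Adv.\ Nonlinear Stud.\ 16 (2016), 75--85.
\bibitem{SS}
T.~Senba, T.~Suzuki,
Chemotactic collapse in a parabolic-elliptic system of mathematical biology,
Adv.\ Differential Equations 6 (2001), 21--50.
\bibitem{We}
D.~Wei,
Global well-posedness and blow-up for the 2-D Patlak--Keller--Segel equation,
J.\ Funct.\ Anal.\ 274 (2018), 388--401.
\bibitem{Ye}
D.~Ye,
Une remarque sur le comportement asymptotique des solutions de $-\Delta u=\lambda f(u)$,
C.R.\ Acad.\ Sci.\ Paris 325 (1997), 1279--1282.
\end{thebibliography}
\end{document}
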